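\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[noend,noline,ruled,linesnumbered]{algorithm2e}
\DontPrintSemicolon
\SetKwProg{Def}{def}{:}{}
\SetKwFunction{KwSolve}{solve}

\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}

\newcommand{\bigo}{\mathcal{O}}
\newcommand{\last}{\mathrm{last}}

\title{\bf All-Pairs $2$-Reachability by Forward Substitution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The all-pairs $2$-reachability problem asks, for every pair of vertices $u,v$ of
a directed graph, whether two disjoint paths lead from $u$ to $v$, and if not,
for an edge or a vertex that separates the pair. Georgiadis, Graf, Italiano,
Parotsidis and Uzna\'nski solved it deterministically in $\bigo(n^\omega\log n)$
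time on $n$-vertex graphs, where $\omega$ is the exponent of matrix
multiplication. They combine one algorithm for acyclic graphs with another for
strongly connected graphs. We give a short proof of their theorem that treats all
graphs alike: a single recurrence is evaluated on the graph and on its reverse.
The running time is $\bigo(n^\omega+n^2\log n)$, so the logarithmic factor
disappears when $\omega>2$.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Let $G=(V,E)$ be a directed graph (digraph) with $n$ vertices and $m$ edges. Its
transitive closure records which vertices reach which, and can be found in
$\bigo(n^\omega)$ time~\cite{FM,Munro}. The \emph{all-pairs $2$-reachability}
problem asks which of these connections survive the loss of any one edge. An edge
\emph{separates $u$ from $v$} if there is a path from $u$ to $v$ and every such
path contains the edge. By Menger's theorem~\cite{Menger}, if $u$ reaches
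$v\ne u$, then there is either a separating edge or a pair of edge-disjoint
paths. Following Georgiadis et al.~\cite{GGIPU}, we call a matrix $W$ a
\emph{$2$-reachability closure} of $G$ if
\[
W[u,v]=
\begin{cases}
\bot & \text{if $u$ does not reach $v$,}\\
\text{an edge that separates $u$ from $v$} & \text{if there is one,}\\
\top & \text{otherwise.}
\end{cases}
\]
The main theorem of~\cite{GGIPU} states that such a matrix can be computed in
$\bigo(n^\omega\log n)$ time.

\paragraph{Our Results.}
We give a simpler proof of that theorem, with a slightly better bound.

\begin{theorem}
\label{thm:main}
A $2$-reachability closure of a digraph with $n$ vertices can be computed
deterministically in time $\bigo(n^\omega+n^2\log n)$. This is always
$\bigo(n^\omega\log n)$, and it is $\bigo(n^\omega)$ if $\omega>2$.
\end{theorem}

As in~\cite{GGIPU}, the same bound follows for vertex-disjoint paths, with
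separating vertices as witnesses, and for the dominator trees of all sources.

\paragraph{Related Work.}
The proof in~\cite{GGIPU} has three parts. For acyclic graphs it develops an
algebra of path families, which tracks both first and last separating edges and
recovers them at every level of a recursion. For strongly connected graphs it
builds two auxiliary graphs from the bridge decompositions of dominator trees,
and obtains the bound $\bigo(n^\omega)$. A recursion with possibly unbalanced
splits then joins the two algorithms.

Later work considers $k$ disjoint paths. Abboud et al.~\cite{AGIKPTUW} report all
cut values below $k$, with witnesses, by deterministic algorithms for acyclic
graphs. For general digraphs, Akmal and Jin~\cite{AJ} compute these values in
$\widetilde\bigo((kn)^\omega)$ time, building on Cheung, Lau and
Leung~\cite{CLL}, and Akmal~\cite{Akmal} gives a simpler analysis of their
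algorithm. That algorithm is randomized and returns no cuts, so its case $k=2$
does not give the theorem of~\cite{GGIPU}. We know of no earlier proof of the
full theorem other than the original one.

\paragraph{Our Techniques.}
We fix one order of the vertices for all sources. For each source, we pass along
this order a label that names a separating edge, and discard it where two
different labels meet. On an acyclic graph this computes the first separating
edge, and the rule for meeting labels is the parallel operation of~\cite{GGIPU}.
In a general graph, a vertex $y$ takes its label from the edges that enter a set
$L(y)$, which consists of the vertices that reach $y$ without visiting an earlier
vertex. Our main observation is that, for a breadth-first order of each strongly
connected component, every pair that this recurrence misses in $G$ is caught in
the reverse of $G$. The proof needs no path algebra, dominator trees or bridge
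decompositions. Since the recurrence is triangular, it can be evaluated by the
usual recursive form of forward substitution.

Several ingredients are borrowed. For a reverse postorder of a depth-first
search, the sets $L(y)$ are the loops of Tarjan's loop nesting
forest~\cite{Tarjan}. Ramalingam~\cite{Ramalingam} used such forests to reduce
the dominator problem for one source to the acyclic case, and Georgiadis,
Italiano and Parotsidis~\cite{GIP} used those of a graph and its reverse to study
strong connectivity under failures. We compute the sets by a block form of vertex
elimination~\cite{RT}. Searching from a common root in both directions is taken
from~\cite{ILS,GGIPU}. Finally, we test labels for equality by their first two
moments, a device from data streams~\cite{Ganguly}. It takes the place of the
binary codes of~\cite{GGIPU} and is what saves the logarithmic factor.

\paragraph{Organization.}
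Section~\ref{sec:prelim} fixes the notation, and Section~\ref{sec:general}
contains the whole proof of Theorem~\ref{thm:main}. Sections~\ref{sec:vertex}
and~\ref{sec:dom} derive the consequences for vertex-disjoint paths and dominator
trees. Theorem~\ref{thm:main} also contains the $\bigo(n^\omega)$ bound
of~\cite{GGIPU} for strongly connected graphs unless $\omega=2$;
Appendix~\ref{sec:scc} covers that boundary case.

\section{Preliminaries}
\label{sec:prelim}

An edge $(x,w)$ has \emph{tail} $x$ and \emph{head} $w$. It \emph{enters} a set
that contains $w$ but not $x$. Paths may have length zero, and may repeat
vertices unless they are called simple. We write $u\leadsto v$ if $u$ reaches
$v$, in $G$ unless another graph is named. The graph $G\setminus e$ is $G$ without
the edge $e$, and $G^R$ is $G$ with all edges reversed. A \emph{component} is a
strongly connected component. By adding isolated vertices we assume that $n$ is a
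power of two.

\paragraph{Matrix products.}
We use a RAM with $\bigo(\log n)$-bit words. As usual, $\omega\ge2$ is a constant
such that two $k\times k$ matrices of $\bigo(\log n)$-bit integers, $k\le n$, can
be multiplied in $\bigo(k^\omega)$ time. The same bound holds for Boolean
products, and for the reflexive transitive closure $A^*$ of a $k\times k$ Boolean
matrix $A$~\cite{FM,Munro}.

\paragraph{Rooted orders.}
Choose an arbitrary vertex in each component as its \emph{root}. A \emph{rooted
order} of $G$ lists the components one after another, so that no edge leads to an
earlier component, and lists the vertices of each component by nondecreasing
distance from its root. Such an order is found in linear time, by sorting the
components topologically and running a breadth-first search inside each of
them~\cite{CLRS}.

\section{All-pairs $2$-reachability in general graphs}
\label{sec:general}

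We first define a matrix of labels and show that the labels of $G$ and $G^R$
together give a $2$-reachability closure. We then show how to compute the labels.

\subsection{The recurrence}
\label{sec:recurrence}

Number the vertices $1,\dots,n$ in a rooted order. Let $G_y$ be the subgraph
induced by $\{y,\dots,n\}$, and let
\[
L(y)=\{w\ge y : w\leadsto y \text{ in } G_y\}.
\]
An edge $(x,w)$ with $w\in L(y)$ enters $L(y)$ if and only if $x<y$. For each
source $u$, the following rule therefore defines $F[u,1],\dots,F[u,n]$ in turn.

\begin{definition}[Labels]
\label{def:labels}
Fix $u$. An edge $e$ with tail $x$ \emph{carries} nothing if $F[u,x]=\bot$,
carries $e$ itself if $F[u,x]=\top$, and carries $F[u,x]$ if this is an edge.
If $u\in L(y)$, set $F[u,y]=\top$. Otherwise let $C(u,y)$ be the multiset of
values carried by the edges that enter $L(y)$, and set
\[
F[u,y]=
\begin{cases}
\bot & \text{if $C(u,y)$ is empty,}\\
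f & \text{if $C(u,y)$ consists of one or more copies of a single edge $f$,}\\
\top & \text{otherwise.}
\end{cases}
\]
\end{definition}

Every label other than $\top$ is a correct answer.

\begin{lemma}
\label{lem:sound}
We have $F[u,y]\neq\bot$ if and only if $u\leadsto y$. If $F[u,y]$ is an edge,
then it separates $u$ from $y$.
\end{lemma}

\begin{proof}
We use induction on $y$. Both claims are clear if $u\in L(y)$, so let
$u\notin L(y)$. Then $u\leadsto y$ if and only if $u$ reaches the tail of an edge
entering $L(y)$. By induction, this holds if and only if $C(u,y)$ is nonempty.

Now let $F[u,y]=f$ be an edge. Any path from $u$ to $y$ contains an edge
$e=(x,w)$ entering $L(y)$. Since $u\leadsto x$, this edge carries a value, which
must be $f$. So either $e=f$, or $F[u,x]=f$ and by induction the part of the path
up to $x$ contains $f$.
\end{proof}

A label $\top$ may be wrong. On the cycle $1\to2\to3\to1$ we have $F[3,1]=\top$,
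although $(3,1)$ separates $3$ from $1$. The next lemma limits when this can
happen.

\begin{lemma}
\label{lem:complete}
Let $e=(a,b)$ separate $u$ from $v$, and let $r$ be the root of the component of
$a$. If $r$ does not reach $v$ in $G\setminus e$, then $F[u,v]$ is an edge.
\end{lemma}

\begin{proof}
Let $Z=\{y : u\leadsto y \text{ in } G \text{ and } y\leadsto v \text{ in }
G\setminus e\}$. Note that $v\in Z$.

\emph{Step 1: every $y\in Z$ satisfies $y>a$.} Every path from $u$ to $y$
contains $e$, so $a\leadsto y$. Suppose that $y\le a$. As the order is rooted,
$y$ lies in the component of $a$ and is no farther from $r$ than $a$ is. A
shortest path from $r$ to $y$ thus uses no edge with tail $a$. Hence
$r\leadsto y\leadsto v$ in $G\setminus e$, a contradiction.

\emph{Step 2: all vertices of $Z$ have the same edge as their label.} Since
$u\leadsto a$, Lemma~\ref{lem:sound} shows that $e$ carries some edge $f$. We
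prove that $F[u,y]=f$ for $y\in Z$ by induction on $y$. By Step~1, $e$ is not an
edge of $G_y$, so every vertex of $L(y)$ reaches $v$ in $G\setminus e$. In
particular, $u\notin L(y)$. Let $(x,w)\ne e$ be an edge that enters $L(y)$ and
carries a value. Then $u\leadsto x$, and $x$ reaches $v$ through $w$ in
$G\setminus e$. So $x\in Z$ and $x<y$, and by induction $(x,w)$ carries $f$. Thus
all members of $C(u,y)$ equal $f$. As $u\leadsto y$, we have $F[u,y]\ne\bot$, and
therefore $F[u,y]=f$.
\end{proof}

The graph $G^R$ has the same components as $G$. Keep the \emph{same roots}, take
a rooted order of $G^R$, and let $F^R$ be the resulting matrix of labels. We
index both $F$ and $F^R$ by the vertices themselves.

\begin{corollary}
\label{cor:closure}
Let $W[u,v]$ be the reverse of $F^R[v,u]$ if $F^R[v,u]$ is an edge, and let
$W[u,v]=F[u,v]$ otherwise. Then $W$ is a $2$-reachability closure of $G$.
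\end{corollary}

\begin{proof}
By Lemma~\ref{lem:sound}, it suffices to show that if some $e=(a,b)$ separates
$u$ from $v$, then $F[u,v]$ or $F^R[v,u]$ is an edge. Let $r$ be the root of the
component of $a$. If $r$ does not reach $v$ in $G\setminus e$, then
Lemma~\ref{lem:complete} applies. Otherwise $u$ does not reach $r$ in
$G\setminus e$. But $u$ does reach $a$ in $G\setminus e$, so a path from $a$ to
$r$ must contain $e$. Hence $r$ is also the root of the component of $b$, and
Lemma~\ref{lem:complete} applies in $G^R$ to the edge $(b,a)$, which separates
$v$ from $u$.
\end{proof}

\subsection{Evaluation by matrix products}
\label{sec:evaluation}

We store the sets $L(y)$ in a $0/1$ matrix $Q$, where $Q[w,y]=1$ if and only if
$w\in L(y)$.

\begin{lemma}
\label{lem:Q}
For any digraph and any numbering of its vertices, $Q$ can be computed in
$\bigo(n^\omega)$ time.
\end{lemma}

\begin{proof}
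Write $Q(A)$ for the matrix $Q$ of the graph with adjacency matrix $A$. If $n=1$,
then $Q(A)=[1]$. Otherwise, split the vertices into the first half $V_1$ and the
second half $V_2$, and split $A$ into blocks $A_{ij}$ accordingly. In Boolean
arithmetic, put $X=A_{22}^*A_{21}$ and $S=A_{11}\vee A_{12}X$. These matrices
record the paths of positive length that end in $V_1$ and have all internal
vertices in $V_2$: the matrix $X$ those that start in $V_2$, and $S$ those that
start in $V_1$. We claim that
\[
Q(A)=\begin{bmatrix} Q(S) & 0\\ X\,Q(S) & Q(A_{22})\end{bmatrix}.
\]
For $y\in V_2$ the graph $G_y$ lies inside $V_2$, which gives the right blocks.
For $y\in V_1$ it contains all of $V_2$, and cutting a path to $y$ at its visits
to $V_1$ gives the left blocks. The running time satisfies
$t(n)=2t(n/2)+\bigo(n^\omega)$, so $t(n)=\bigo(n^\omega)$.
\end{proof}

\begin{lemma}
\label{lem:F}
Given $Q$, the matrix $F$ can be computed in $\bigo(n^\omega+n^2\log n)$ time.
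\end{lemma}

\begin{proof}
Identify the edges with the integers $1,\dots,m$. For $j=0,1,2$, let $M_j[u,y]$
be the sum of the $j$th powers of the values carried, for the source $u$, by the
edges entering $L(y)$. If these values are $c_1,\dots,c_\ell$, then
\[
M_0[u,y]=\ell
\qquad\text{and}\qquad
M_0[u,y]\,M_2[u,y]-M_1[u,y]^2=\sum_{h<i}(c_h-c_i)^2 .
\]
So the three sums tell whether there are any values and whether they all agree,
in which case the common value is $M_1[u,y]/M_0[u,y]$. Together with $Q[u,y]$,
they give $F[u,y]$ in constant time.

Let $B_j[x,y]$ be the sum of $e^j$ over the edges $e$ with tail $x$ that enter
$L(y)$. To compute $B_j$, replace each edge $e$ in the adjacency matrix by $e^j$,
multiply by $Q$ on the right, and set the entries with $x\ge y$ to zero. Let
$P_j[u,x]=F[u,x]^j$ if $F[u,x]$ is an edge, let $T[u,x]=1$ if $F[u,x]=\top$, and
let all other entries of $P_j$ and $T$ be zero. Grouping the edges that enter
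$L(y)$ by their tails gives
\begin{equation}
\label{eq:moments}
M_j=P_jB_0+TB_j \qquad (j=0,1,2).
\end{equation}
All entries here are integers between $0$ and $n^6$, and each $B_j$ is strictly
upper triangular.

We start from $M_0=M_1=M_2=0$ and call Algorithm~\ref{alg:solve} on
$\{1,\dots,n\}$. For each pair $x<y$, exactly one call has $x\in I_1$ and
$y\in I_2$. That call adds the terms of~\eqref{eq:moments} with middle index $x$
to column $y$. It does so after column $x$ of $F$ is set and before column $y$
is. By induction on $y$, every column of $F$ is thus set from the correct sums.

A call with $|I|=1$ takes $\bigo(n)$ time. A call with $|I|=k>1$ computes six
products of an $n\times k/2$ matrix with a $k/2\times k/2$ matrix, in
$\bigo((n/k)\,k^\omega)$ time. There are $n/k$ calls of size $k$, so the total is
\[
\bigo\Big(n^2\sum_{k=1,2,4,\dots,n}k^{\omega-2}\Big)=\bigo(n^\omega+n^2\log n).
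\qedhere
\]
\end{proof}

\begin{algorithm}[t]
\caption{Forward substitution}
\label{alg:solve}
\KwIn{An interval $I$ of vertices. All matrices are global.}
\KwOut{The columns of $F$, $P_0$, $P_1$, $P_2$ and $T$ indexed by $I$.}
\Def{\KwSolve{$I$}}{
  \eIf{$I=\{y\}$}{
    set column $y$ of $F,P_0,P_1,P_2,T$ from column $y$ of $Q,M_0,M_1,M_2$\;
  }{
    $I_1,I_2\gets$ the first and the second half of $I$\;
    \KwSolve{$I_1$}\;
    \For{$j\gets0$ \KwTo $2$}{
      $M_j[V,I_2]\gets M_j[V,I_2]+P_j[V,I_1]\,B_0[I_1,I_2]+T[V,I_1]\,B_j[I_1,I_2]$\;
    }
    \KwSolve{$I_2$}\;
  }
}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose the roots and the two rooted orders, compute $F$ and $F^R$ by
Lemmas~\ref{lem:Q} and~\ref{lem:F}, and combine them as in
Corollary~\ref{cor:closure}.
\end{proof}

\section{Extension to vertex-disjoint paths}
\label{sec:vertex}

The reductions in this section and the next are those of~\cite{GGIPU}; we include
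them for completeness. Let $\widehat G$ have vertices $x^-,x^+$ and an edge
$(x^-,x^+)$ for each $x\in V$, and an edge $(x^+,y^-)$ for each $(x,y)\in E$. For
$u\ne v$, the simple paths from $u$ to $v$ in $G$ correspond to the simple paths
from $u^+$ to $v^-$ in $\widehat G$. Two of the former are distinct and
internally vertex-disjoint exactly when their images are edge-disjoint. So it
suffices to apply Theorem~\ref{thm:main} to $\widehat G$, which has $2n$ vertices.

If an edge separates $u^+$ from $v^-$ and one of its ends is a copy of
$x\notin\{u,v\}$, then $x$ lies on all paths from $u$ to $v$, and we report it.
The only other possible separating edge is $(u^+,v^-)$. In that case the edge
$(u,v)$ is the only simple path from $u$ to $v$, no separating vertex exists, and
we report the edge.

\section{An application: computing all dominator trees}
\label{sec:dom}

Dominator trees are determined by last separating edges, which can be recovered
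from arbitrary ones.

\begin{lemma}
\label{lem:last}
Let $(a,b)$ separate $u$ from $v$, and let $\pi$ be a simple path from $u$ to
$v$. An edge separates $b$ from $v$ if and only if it separates $u$ from $v$ and
comes after $(a,b)$ on $\pi$.
\end{lemma}

\begin{proof}
Every path from $u$ to $v$, including $\pi$, ends with a path from $b$ to $v$.
This gives one direction. Conversely, suppose that an edge after $(a,b)$ on $\pi$
is avoided by a path from $b$ to $v$. Prepending the part of $\pi$ up to $b$
gives a path from $u$ to $v$ that avoids it.
\end{proof}

The edges that separate $u$ from $v$ therefore occur in the same order on all
simple paths from $u$ to $v$. For $u\leadsto v$, let $\last(u,v)$ be the last of
them, or $\top$ if there is none. In the \emph{edge-dominator tree} of $u$, the
vertices with the same value of $\last(u,\cdot)$ form one node, and the node with
value $(a,b)$ is a child of the node that contains $a$. In the
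\emph{vertex-dominator tree} of $u$, the parent of a reachable vertex $v\ne u$ is
the last vertex before $v$ that lies on all paths from $u$ to $v$.

\begin{theorem}
The edge- and vertex-dominator trees of all sources can be computed in
$\bigo(n^2)$ time from $2$-reachability closures of $G$ and $\widehat G$.
\end{theorem}

\begin{proof}
Let $W[u,v]=(a,b)$. By Lemma~\ref{lem:last}, $\last(u,v)$ equals $(a,b)$ if
$W[b,v]=\top$, and equals $\last(b,v)$ otherwise. The pair $(b,v)$ has fewer
separating edges than $(u,v)$, so this recursion terminates. If we store its
results, it takes $\bigo(n^2)$ time for all pairs. This gives the edge-dominator
trees.

Do the same in $\widehat G$, where a vertex $x\notin\{u,v\}$ lies on all paths
from $u$ to $v$ exactly when $(x^-,x^+)$ separates $u^+$ from $v^-$. If
$\last(u^+,v^-)=\top$, the parent of $v$ is $u$. Otherwise $\last(u^+,v^-)$ has
the form $(x^-,x^+)$ or $(x^+,v^-)$, because a separating edge $(x^+,y^-)$ with
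$y\neq v$ is followed by the separating edge $(y^-,y^+)$. In both cases the
parent of $v$ is $x$.
\end{proof}

\section{Concluding remarks}

We have shown that two evaluations of one triangular recurrence solve all-pairs
$2$-reachability, with witnesses, in any digraph. When $\omega>2$, this matches
the $\bigo(n^\omega)$ bound for transitive closure. The argument relies on the
cut having a single edge, whose tail can be placed before the set $Z$ of
Lemma~\ref{lem:complete} in one of two fixed orders. We do not know whether a few
orders can similarly expose cuts with two edges. This would be a step toward
extending the deterministic algorithms of~\cite{AGIKPTUW} beyond acyclic graphs.

\appendix
\section{Strongly connected graphs when $\omega=2$}
\label{sec:scc}

This appendix is not needed for Theorem~\ref{thm:main}. It shows that the term
$n^2\log n$ can be dropped for strongly connected graphs. The candidate edges
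$e_v$ below are those of~\cite{GGIPU}, but we test them with the matrix $Q$.

\begin{lemma}
A $2$-reachability closure of a strongly connected digraph can be computed in
$\bigo(n^\omega)$ time for every $\omega\ge2$.
\end{lemma}

\begin{proof}
Take a rooted order with root $r$. An edge that separates $u$ from $v$ also
separates $r$ from $v$ or $u$ from $r$. We find a witness for all pairs of the
first kind; the same procedure on $G^R$ handles the second kind.

Let $e_v=(a_v,b_v)=\last(r,v)$ whenever this is an edge. The vertex-dominator
tree of one source can be computed in linear time~\cite{BGKRTW}. Doing so for
$r$, after subdividing every edge, gives all $e_v$ in $\bigo(n^2)$ time. If $e$
separates both $u$ and $r$ from $v$, then so does $e_v$: by
Lemma~\ref{lem:last}, either $e_v=e$ or $e_v$ separates the head of $e$ from $v$.
It remains to test, for all $u$ and $v$, whether $u\leadsto v$ in
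$G\setminus e_v$.

By Step~1 of Lemma~\ref{lem:complete}, applied with source $r$, all vertices that
reach $v$ in $G\setminus e_v$ are larger than $a_v$. So $u\leadsto v$ in
$G\setminus e_v$ if and only if some path from $u$ to $v$ has its smallest vertex
$z$ larger than $a_v$. This means that $Q[u,z]=Q'[v,z]=1$ for some $z>a_v$, where
$Q'$ is the matrix of Lemma~\ref{lem:Q} for $G^R$ with the numbering of $G$.
After we set $Q'[v,z]=0$ for $z\le a_v$, one Boolean product of $Q$ with the
transpose of $Q'$ performs all the tests.
\end{proof}

\end{document}
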